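\documentclass{elsart}
\usepackage{amsmath,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\ub}{u_{\mathrm{bnd}}}
\newcommand{\ws}{w_{\mathrm{S}}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\jj}{\mathbf{j}}

\begin{document}

\begin{frontmatter}

\title{An exact noise threshold for Flow- and Diffusion Distributed Structures in a fast flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Flow and Diffusion Distributed Structures (FDS) are stationary periodic patterns that form in an oscillating reaction carried by a flow. Simulations show that inlet noise destroys them above a threshold amplitude, which has been described as a power of the flow rate. We determine the threshold for arbitrary bounded noise when the flow rate $\phi$ is large and the constant inlet displacement $\ub$ is small. The species are advected at equal rates, the uniform oscillation is diffusively stable, and the Hopf mode is the fastest growing mode of the steady state. The threshold converges to an explicit integral of a complex Gaussian. It depends on $\phi$ and $\ub$ only through $\phi^{-2}\ln(1/\ub)$, and it saturates as the flow rate grows. Below the threshold the pattern survives every noise signal, for all time and on the whole half-line, and the variance caused by a stationary ergodic noise vanishes downstream. Above it, apart from one degenerate case, a finite pulse of noise makes the pattern slip. We also give Lengyel--Epstein parameters for which no large flow rate stabilizes the pattern.
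\end{abstract}

\end{frontmatter}

\section{Introduction}

A flow converts the temporal oscillations of a reaction into a stationary spatial pattern if all fluid elements enter the reactor with the same phase. Such patterns were predicted by Kuznetsov et al.~\cite{KuzMos97} and Andres\'en et al.~\cite{And99}, and observed by K{\ae}rn and Menzinger~\cite{KM99}. They are called Flow and Diffusion Distributed Structures (FDS) or flow-distributed oscillations. McGraw and Menzinger~\cite{MM03} described their nonlinear wave forms and the band of inlet frequencies amplified near the steady state. Periodic forcing at the inlet produces pulsating waves~\cite{KM00}.

The steady state behind an FDS is usually convectively unstable, so it amplifies inlet fluctuations. Structures sustained by such noise were studied by Deissler~\cite{Dei85}, by L\"ucke and Szprynger~\cite{LS97}, and by Avitabile et al.~\cite{ADKK17}.

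Kuptsov and Satnoianu~\cite{KS05,KS07} examined the competition between the noise and the constant inlet displacement in the Lengyel--Epstein model. They computed the spatial Floquet exponents of the pattern and found two scenarios by which it becomes linearly stable as the flow rate grows. Beyond that point their simulations show a threshold noise amplitude, which they describe by a power law in the flow rate. Near the threshold, stationary stripes are interrupted by bursts of oscillation. They also observed that most of the amplification takes place in the boundary layer of the pattern. These findings are numerical, and we know of no derivation of the threshold.

Rigorous results exist for initial value problems on the whole line. Doelman et al.~\cite{DSSS} justified a viscous Hamilton--Jacobi equation for the phase of a wave train. Gallay and Scheel~\cite{GS11} proved the stability of uniform oscillations under localized perturbations. De Rijk~\cite{dR22} treated small bounded perturbations of wave trains, and Alexopoulos and de Rijk~\cite{AdR25} treated large bounded phase modulations. These theorems concern a fixed wave and a perturbation applied once. Here the forcing never stops, the estimates must be uniform as the wave number tends to zero, and the largest admissible amplitude is sought. From~\cite{dR22,AdR25} we take the idea of combining the Cole--Hopf transform with smoothing in the supremum norm. Our local estimates use compactness and a Liouville theorem, in the manner of Avellaneda and Lin~\cite{AL87}.

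The aim of this paper is to find the threshold exactly in a fast flow and to prove that it is sharp. Sec.~\ref{sModel} introduces the model and Sec.~\ref{sLaw} states the threshold law. Sec.~\ref{sLayer} follows the noise through the boundary layer, and Sec.~\ref{sDown} follows it through the developed pattern. Sec.~\ref{sTwo} joins these parts. Sec.~\ref{sLin} decides when linear stabilization occurs at all, and Sec.~\ref{sSum} summarizes the results and their limits.

\section{\label{sModel}The model and the stationary pattern}

We consider
\begin{equation}\label{eModel}
 w_t+\phi w_x=Dw_{xx}+F(w),\quad x>0,\qquad w(0,t)=g(t).
\end{equation}
Here $D$ is a positive diagonal matrix and $F$ is smooth. The kinetics has an invariant rectangle, which contains all data and has the steady state and the limit cycle in its interior. Signals $g$ are piecewise continuous. The main example is the Lengyel--Epstein model~\cite{LE91}, with $w=(u,v)$, $D=\mathrm{diag}(1,\delta)$ and
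\[
 F=\Big(a-u-\frac{4uv}{1+u^2},\ b\Big(u-\frac{uv}{1+u^2}\Big)\Big).
\]
Its rectangle is $[0,a]\times[0,1+a^2]$.

We use the residence time and the label of a fluid element as coordinates:
\[
 \eps=1/\phi,\qquad \tau=\eps x,\qquad y=\phi t-x,\qquad t=\tau+\eps y .
\]
Derivatives in $\tau$ and $y$ refer to the pair $(\tau,y)$ unless stated otherwise, and signals are regarded as functions of $y$. Eq.~\eqref{eModel} becomes
\begin{equation}\label{eMain}
 w_\tau=D\partial^2w+F(w),\qquad \partial=\partial_y-\eps\partial_\tau .
\end{equation}
In the coordinates $(t,y)$ this is $w_t=Dw_{yy}+F(w)$, which does not contain $\eps$. Interior parabolic estimates are therefore uniform in $\eps$.

Let $\Lambda_0$ be a Lipschitz constant of $F$ in the maximum norm, and put $N=\Lambda_0+4\max D_i+1$. We always assume that $\eps$ is small.

\begin{lem}\label{lComp}
Let $\zeta$ be bounded and satisfy $|\zeta_\tau-D\partial^2\zeta|\le\Lambda_0|\zeta|+f_0$ for $\tau>0$, with $f_0$ constant. Then
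\[
 |\zeta(\tau,y)|\le 2e^{N\tau}\Big(f_0+\sup_{y'}e^{-|y-y'|}|\zeta(0,y')|\Big).
\]
\end{lem}

\begin{pf}
For $\eps N\le1$, the function $\Phi=e^{N\tau}\cosh(y-y_0)$ satisfies $\Phi_\tau-D_i\partial^2\Phi\ge(\Lambda_0+1)\Phi$. The ratio $|\zeta|/\Phi$ vanishes at infinity. At an interior maximum it is at most $f_0$, by the maximum principle for the largest component. Isolated jumps of the boundary data do not affect this principle for bounded solutions. \qed
\end{pf}

The same barrier works on any half-strip of times and shows that initial data are forgotten, locally uniformly. Hence each signal has a unique bounded \emph{response} $w$, defined for all real $t$. The response depends only on the past of the signal.

Let $\Gamma(\tau)$ be a hyperbolic stable limit cycle of $w'=F(w)$, with basin $\mathcal B$. Let $\Theta$ be the asymptotic phase on $\mathcal B$, defined modulo the period~\cite{Guc75}. Denote by $\Lambda(k)$ the largest real part of a Floquet exponent of $\zeta'=(F'(\Gamma)-k^2D)\zeta$. Let $Z_0$ be the periodic solution of the adjoint equation at $k=0$, with $Z_0\cdot\Gamma'=1$. Then $\Lambda(k)=-d_0k^2+O(k^4)$, where $d_0=\langle Z_0\cdot D\Gamma'\rangle$ and brackets denote the mean over a period. We use two hypotheses.

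\begin{description}
\item[(H1)] $d_0>0$, and $\Lambda(k)<0$ for $k\ne0$.
\item[(H2)] There are two species. The steady state $\ws$ is an unstable focus, and a punctured neighborhood of it lies in $\mathcal B$. The matrix $J=F'(\ws)$ has the eigenvalue $\lambda=\alpha+i\omega_0$. For real $k\neq0$, the eigenvalues of $J-k^2D$ have real parts less than $\alpha$.
\end{description}

Hypothesis (H1) is the diffusive stability of the uniform oscillation~\cite{GS11}. Hypothesis (H2) says that the Hopf mode grows fastest. The eigenvalue of $J-k^2D$ near $\lambda$ is $\lambda-\varkappa k^2+O(k^4)$, where $\RE\varkappa=\frac12\operatorname{tr}D>0$. For the Lengyel--Epstein model, with $\Delta=3a^2-125+5ab$,
\[
 \lambda=\frac{\Delta-10ab+i\sqrt{160a^3b-\Delta^2}}{2(25+a^2)},\qquad
 \varkappa=\frac{1+\delta}{2}+\frac{i(\delta-1)\Delta}{4(25+a^2)\,\omega_0}.
\]

For $\delta=1$ we have $\Lambda(k)=-k^2$. Both hypotheses then hold whenever $\ws$ is an unstable focus and the innermost cycle is hyperbolic, and they persist under small changes of $a$, $b$ and $\delta$. Such a cycle exists for $b$ slightly below $b_{\rm H}=(3a^2-125)/(5a)$ when
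\begin{equation}\label{eSuper}
 5/3<(a/5)^2<(27+\sqrt{769})/4 ,
\end{equation}
because the Hopf bifurcation is then nondegenerate and produces a stable cycle~\cite{YWS08}.

The developed FDS is a periodic solution $P(\tau)$ of $P'=\eps^2DP''+F(P)$. For small $\eps$ it exists and tends to $\Gamma$ with all derivatives (compare~\cite{KH73}). To see this, rescale the unknown period $T$ to one and write the equation as
\[
 P=(1+\partial_s-\eps^2T^{-1}D\partial_s^2)^{-1}(P+TF(P)).
\]
The Fourier multiplier is compact on each Sobolev space. It changes by $O(\eps^2)$ in norm, as does its derivative in $T$. So the implicit function theorem applies, with a phase condition. The same form shows that
\[
 \LL_0=\partial_\tau-\eps^2D\partial_\tau^2-F'(P)
\]
and its adjoint have one-dimensional kernels on periodic functions, and inverses on their ranges that are bounded uniformly in $\eps$.

\section{\label{sLaw}FDS with a noisy inlet: the threshold law}

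As in~\cite{KS07}, the inlet condition is
\begin{equation}\label{eInlet}
 g=\ws+\ub(1+\theta\xi)e_1,\qquad |\xi|\le1,\qquad e_1=(1,0).
\end{equation}
Nothing is assumed about the spectrum or the correlation time of $\xi$.

We say that the FDS \emph{survives} a signal if there is a bounded continuous function $\psi(x,t)$ such that
\begin{equation}\label{eSurv}
 \sup_t\big(|w-P(x/\phi+\psi)|+|w_t|\big)\to0\qquad(x\to\infty).
\end{equation}
A \emph{pulse} is a signal $\xi$ that vanishes outside a bounded interval. For a pulse, Lemma~\ref{lComp} shows that $w(x,\pm\infty)$ coincide. If \eqref{eSurv} holds, then $t\mapsto w(x,t)$ is a closed loop near $\Gamma$ for large $x$. The pattern \emph{slips} if this loop has a nonzero winding number. A distant observer then sees a full oscillation between two stationary states, like the bursts in~\cite{KS07}.

The threshold $\theta_c(\phi,\ub)$ is the infimum of the amplitudes $\theta$ at which some signal is not survived or some pulse causes a slip. Define
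\begin{equation}\label{eLaw}
 K(s)=\frac{e^{-(s-\varkappa\lambda q)^2/\varkappa}}{\sqrt{\pi\varkappa}},\qquad
 \frac1{\theta_*(q)}=\min_{p\in\mathbb R}\int_{-\infty}^{\infty}\big|\RE[(1+ip)K(s)]\big|\,ds .
\end{equation}
The function $K$ has integral one. It is real only when $q=0$ and $\varkappa$ is real.

\begin{thm}\label{tMain}
Assume (H1) and (H2). Let $\phi\to\infty$ and $\ub\to0^+$ in such a way that
\[
 \frac1\phi\sqrt{\frac{\ln(1/\ub)}{\alpha}}\to q\in[0,\infty).
\]
Then $\theta_c\to\theta_*(q)$. More precisely, for fixed $\theta$ the following holds sufficiently far in this limit.
\begin{enumerate}
\item[(a)] If $\theta<\theta_*(q)$, the FDS survives every $\xi$, the left side of \eqref{eSurv} is $O(x^{-1/2})$, and no pulse causes a slip. If $\xi$ is a stationary ergodic process, there is a nonrandom $\psi_\infty$ such that $\mathbb E|w(x,t)-P(x/\phi+\psi_\infty)|^2\to0$ as $x\to\infty$.
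\item[(b)] If $\theta>\theta_*(q)$ and $K$ is not real, some pulse causes a slip.
\end{enumerate}
\end{thm}

For $D=I$, a real shift of $s$ makes $\RE K$ even and $\IM K$ odd. The integral in \eqref{eLaw} is then even and convex in $p$, so
\[
 \frac1{\theta_*}=\frac{e^{\omega_0^2q^2}}{\sqrt\pi}\int_{-\infty}^\infty e^{-s^2}|\cos2\omega_0qs|\,ds .
\]
In general $\theta_*\le1$, with equality only for real $K$. At the highest flow rates the threshold saturates at $\theta_*(0)$.

In the opposite direction, $|K|$ is a Gaussian of fixed width and of mass
\[
 (|\varkappa|/\RE\varkappa)^{1/2}\exp\big(q^2(\IM\varkappa\lambda)^2/\RE\varkappa\big).
\]
The phase of $K$ has slope $2q\IM(\varkappa\lambda)/\RE\varkappa+O(1)$ across this Gaussian, and the mean of $|\cos|$ is $2/\pi$. Hence, if $\IM\varkappa\lambda\ne0$,
\begin{equation}\label{eTail}
 \theta_*\sim\frac\pi2\sqrt{\frac{\RE\varkappa}{|\varkappa|}}\,
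 \exp\Big(-\frac{(\IM\varkappa\lambda)^2}{\RE\varkappa}\,q^2\Big)\qquad(q\to\infty).
\end{equation}
The exponential is a power of $\ub$ with an exponent proportional to $\phi^{-2}$. In neither regime is the threshold a power of $\phi$.

The proof rests on the following result, which holds for any number of species and for signals of large amplitude.

\begin{thm}\label{tDown}
Assume (H1). Let $\mathcal K\subset\mathcal B$ be compact and let $M>0$. There is $\sigma_0>0$ with the following property. Suppose that $\phi\ge1/\sigma_0$, that $g$ is Lipschitz with values in $\mathcal K$ and $|dg/dt|\le\sigma_0\phi$, and that a continuous lift of $\Theta(g(t))$ is bounded by $M$. Then the response stays in $\mathcal B$, and \eqref{eSurv} holds with rate $O(x^{-1/2})$. For stationary ergodic $g$, the mean square convergence in Theorem~\ref{tMain}(a) holds.
\end{thm}

This also settles the case of a fixed displacement and a noise with a fixed bound on $|d\xi/dt|$. Suppose that $\ws+se_1\in\mathcal B$ for $0<s<2\ub$. For $\theta<1$ the signal \eqref{eInlet} lies in a compact segment of $\mathcal B$, so the FDS survives without slips when $\phi$ is large. For $\theta\ge1$ the signal $\xi=-1/\theta$ gives $w=\ws$. The threshold for this class of noise therefore tends to exactly one.

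\section{\label{sLayer}Amplification in the boundary layer}

Write $\zeta=w-\ws$ and $u_0=\ub$. Let $\Pi$ be the spectral projection of $J$ for $\lambda$, and put
\[
 k_\tau(y)=(4\pi\varkappa\tau)^{-1/2}\exp\big(\lambda\eps y-y^2/(4\varkappa\tau)\big).
\]
For small $\varrho>0$, define the end $\tau_\varrho$ of the layer by $u_0e^{\alpha\tau_\varrho}=\varrho$. In the limit of Theorem~\ref{tMain}, $\tau_\varrho\to\infty$ and $\eps^2\tau_\varrho\to q^2$.

\begin{prop}\label{pLayer}
Fix $\theta$ and a small $\varrho$. In the limit of Theorem~\ref{tMain}, uniformly in $\xi$ and $y$, we have $\zeta_y(\tau_\varrho,y)\to0$ and
\begin{equation}\label{eExit}
 \zeta(\tau_\varrho,y)=2\varrho\RE\big[e^{i\omega_0\tau_\varrho+\varkappa\lambda^2q^2}A(y)\,\Pi e_1\big]+O(\varrho^2)+o(1),
\end{equation}
where $A(y)=1+\theta\int K(s)\,\xi(y-2\sqrt{\tau_\varrho}\,s)\,ds$. The constant in $O(\varrho^2)$ does not depend on $\varrho$.
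\end{prop}

\begin{pf}
\emph{Step 1: the kernel.} We first note a fact about the scalar heat kernel with diffusivity $d$, evaluated at $(t,y)=(\tau+\eps y,y)$. Its integral over $y$ solves $I'-d\eps^2I''=\delta_0$, where $\delta_0$ is the Dirac mass. So this integral equals $1$ for $\tau>0$ and $e^{\tau/(d\eps^2)}$ for $\tau<0$.

Let $\GG(t,y)$ be the Green matrix of $\zeta_t=D\zeta_{yy}+J\zeta$ on the line, extended by zero for $t<0$. Put $\GG_\tau(y)=\GG(\tau+\eps y,y)$. We claim that, while $\eps^2\tau$ stays bounded above,
\begin{gather}
 \|\GG_\tau\|_{L^1}\le Ce^{\alpha\tau}\quad(\tau\ge0),\qquad
 \|\GG_\tau\|_{L^1}\le Ce^{-3N|\tau|}\quad(\tau\le0),\label{eK1}\\
 e^{-\alpha\tau}\big\|\GG_\tau-2\RE(e^{\lambda\tau}k_\tau\Pi)\big\|_{L^1}\to0\qquad(\tau\to\infty,\ \eps\to0).\label{eK2}
\end{gather}
The standard bound is $|\GG|\le Ct^{-1/2}e^{Ct-y^2/(Ct)}$. Where $|y|\ge C_1t$, with $C_1$ large, it is at most $Ce^{-3N|\tau|}$ times a heat kernel. This part contributes $Ce^{-3N|\tau|}$ to the norm.

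Where $|y|\le C_1t$, we have $\tau>0$ and $t=\tau(1+O(\eps))$. For bounded $\tau$ the standard bound suffices. For large $t$, evaluate the Fourier integral of $e^{t(J-k^2D)}$ on the contour $k=(s\pm iB)/\sqrt t$, with $B$ fixed. On this contour the matrix has norm at most $C_Be^{\alpha t-s^2/C}$. For small $k$ this follows from the expansion of the eigenvalues, for intermediate $k$ from (H2), and for large $k$ from the energy estimate. Dominated convergence gives
\[
 \GG=2\RE\frac{e^{\lambda t-y^2/(4\varkappa t)}\,\Pi}{\sqrt{4\pi\varkappa t}}
 +o(1)\,t^{-1/2}e^{\alpha t-B|y|/\sqrt t},
\]
uniformly in $y$. Now $e^{\lambda t}=e^{\lambda\tau}e^{\lambda\eps y}$ and $\eps|y|\le C|y|/\sqrt\tau$. Taking $B$ large, we obtain \eqref{eK1} and \eqref{eK2}.

\emph{Step 2: the inlet.} Put $g_0=(1+\theta\xi)e_1$. We claim that, uniformly for $1\le\tau\le2$ and in $y$ and $\xi$,
\begin{equation}\label{eFirst}
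 \zeta/u_0=e^{\tau(D\partial_y^2+J)}g_0+o(1).
\end{equation}
Lemma~\ref{lComp} gives $|\zeta|\le Cu_0e^{N\tau}$. Let $\zeta^0$ solve the problem with the same inlet data and no reaction. The barrier $Cu_0(e^{2N\tau}-1)$ shows that $|\zeta-\zeta^0|\le Cu_0\tau$ for $\tau\le2$. The $i$th component of $\zeta^0$ is the convolution of its data with the probability density
\[
 (\tau/t)(4\pi D_it)^{-1/2}e^{-y^2/(4D_it)},\qquad t=\tau+\eps y>0 .
\]
As $\eps\to0$ this density tends to the heat kernel pointwise, and hence in $L^1$.

If \eqref{eFirst} failed along a sequence, we could translate in $y$ and assume that the signals converge weakly-$*$ to some $g_\infty$. A subsequence of $\zeta/u_0$ then converges locally to a bounded solution of $\zeta_\tau=D\zeta_{yy}+J\zeta$. This solution differs from $e^{\tau D\partial_y^2}g_\infty$ by $O(\tau)$, so it equals $e^{\tau(D\partial_y^2+J)}g_\infty$. The main term in \eqref{eFirst} has the same limit, which is a contradiction.

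\emph{Step 3: the linear part.} Fix a smooth nondecreasing $\chi(\tau)$ that equals $0$ for $\tau\le1$ and $1$ for $\tau\ge2$. Let $\mathcal N=F(\ws+\zeta)-J\zeta$. Then
\begin{equation}\label{eDuh}
 \chi\zeta=\GG*(h+\chi\mathcal N),\qquad h=\chi'\zeta+O(\eps u_0),\qquad h_y=O(u_0),
\end{equation}
with $h$ supported in $1\le\tau\le2$. This is Duhamel's formula from an initial time $t_0\to-\infty$. The initial term disappears because its data lie in $y\le\phi t_0$.

For large $\tau$, the function $k_\tau$ changes by $o(1)$ in $L^1$ under bounded shifts of $y$ or $\tau$. Also $\Pi e^{\tau'J}=e^{\lambda\tau'}\Pi$ and $\int\chi'=1$. Therefore \eqref{eK2} and \eqref{eFirst} give
\[
 \GG*h=2u_0\RE\big[e^{\lambda\tau}\Pi\,k_\tau*g_0\big]+o(u_0e^{\alpha\tau}).
\]
Under the substitution $y=2\sqrt{\tau_\varrho}\,s$, the measure $k_{\tau_\varrho}\,dy$ tends in norm to $e^{\varkappa\lambda^2q^2}K\,ds$. This yields the main term of \eqref{eExit}. In the same way $|\GG*h_y|\le\varpi(\tau)u_0e^{\alpha\tau}$, where $\varpi$ is bounded and tends to zero as $\tau\to\infty$, $\eps\to0$.

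\emph{Step 4: the nonlinear part.} Let $p_j(\tau)=\sup_y|\partial_y^j\zeta|$ for $j=0,1$. Lemma~\ref{lComp} gives $p_j(\tau')\le2e^{N(\tau'-\tau)}p_j(\tau)$ for $\tau'\ge\tau\ge1$. By \eqref{eK1} and \eqref{eDuh}, for $2\le\tau\le\tau_\varrho$,
\[
 p_j(\tau)\le c_j\,u_0e^{\alpha\tau}+C\int_1^\tau e^{\alpha(\tau-\tau')}p_0p_j\,d\tau'+Cp_0(\tau)p_j(\tau),
\]
where $c_0=C$ and $c_1=\varpi(\tau)$. For small $\varrho$, a continuity argument gives $p_0\le C'u_0e^{\alpha\tau}$. Thus the nonlinear term in \eqref{eDuh} is $O(\varrho^2)$. Gronwall's inequality then gives
\[
 p_1(\tau_\varrho)\le C\varpi(\tau_\varrho)+C\int_1^{\tau_\varrho}u_0e^{\alpha\tau}\varpi(\tau)\,d\tau\to0,
\]
since the weight has bounded mass concentrated near $\tau_\varrho$. \qed
\end{pf}

\section{\label{sDown}Nonlinear stability of the developed pattern}

In this section we assume only (H1). All constants are uniform in small $\eps$.

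\subsection{The phase equation}

The linearization of \eqref{eMain} at $P$ is
\[
 \LL=\LL_0+2\eps D\partial_\tau\partial_y-D\partial_y^2 .
\]
For a periodic vector function $V$ we have the Lagrange identity
\[
 V\cdot\LL_0\zeta=\LL_0^*V\cdot\zeta+\partial_\tau\mathcal C_V[\zeta],\qquad
 \mathcal C_V[\zeta]=V\cdot\zeta-\eps^2(V\cdot D\zeta_\tau-V'\cdot D\zeta).
\]
Let $Z$ span the kernel of $\LL_0^*$, normalized so that the constant $\mathcal C_Z[P']$ equals one. Put $c=2\eps\langle Z\cdot DP''\rangle$. With this value of $c$, the equation
\[
 \LL_0P_1=c(P'-2\eps^2DP'')-2\eps DP''
\]
has a periodic solution $P_1=O(\eps)$. Then $\zeta_1=(y-c\tau)P'+P_1$ solves $\LL\zeta_1=0$.

Near the orbit of $P$, write
\[
 w=P(\vartheta)+z,\qquad z\cdot P'(\vartheta)=0,\qquad \vartheta=\tau+\psi .
\]
Let $\jj$ be the list of $z$, $\nabla\psi$ and their derivatives up to a fixed order. This order is large enough to cover the finitely many expressions used below.

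The linearized decomposition is $\zeta=P'\psi+z$ with $z\cdot P'=0$. Let $\psi_1$ be the phase of $\zeta_1$ in this decomposition, so that $\partial_y\psi_1=1$. The list belonging to $\zeta_1$ is a periodic function $\jj_1(\tau)$. Its entries that contain a $y$-derivative vanish, except for $\psi_y$ itself. Define
\begin{gather*}
 \jj^\sharp=\jj-\psi_y\,\jj_1(\vartheta),\\
 m_1=|\jj|,\qquad m_2=|\jj^\sharp|+m_1^2,\qquad m_3=|\partial_y\jj^\sharp|+m_1m_2 .
\end{gather*}
In particular, $m_2$ controls $\nabla\psi_y$ and $z_y$.

We use three classes of expressions. Their coefficients are smooth functions of $(\vartheta,\psi,\jj)$, periodic in $\vartheta$.
\begin{itemize}
\item $\OO_1$ is generated by the entries of $\jj$.
\item $\OO_2$ is generated by the entries of $\jj^\sharp$ and by $\OO_1^2$.
\item $\OO_3$ is generated by the entries of $\partial_y\jj^\sharp$ and by $\OO_1\OO_2$.
\end{itemize}
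For bounded $\psi$ and small $\jj$, an element of $\OO_i$ is $O(m_i)$. By the product rule, each class is closed under differentiation, and
\[
 \partial_y\OO_1\subset\OO_2,\qquad \partial_y\OO_2\subset\OO_3 .
\]

Put $X=\partial_\tau+c\partial_y$ and $\bar y=y-c\tau$. In the coordinates $(t,\bar y)$ we have $X=(1+\eps c)\partial_t$ and $\partial_y=\partial_{\bar y}+\eps\partial_t$.

\begin{lem}\label{lPhase}
There are constants $d=d_0+o(1)$ and $\gamma=O(1)$, and a function $\Psi=\psi+\OO_1$, such that $Y=(e^{\gamma\Psi}-1)/\gamma$ satisfies
\begin{equation}\label{eHeat}
 \mathcal HY:=XY-d\,\partial_{\bar y}^2Y=\dv E+E_0,\qquad E\in\OO_2,\quad E_0\in\OO_1\OO_2 .
\end{equation}
Here $Y=\Psi$ if $\gamma=0$, and the divergence is taken in $(\tau,y)$.
\end{lem}

\begin{pf}
The expression $2\eps Z\cdot D\zeta_\tau-c\,\mathcal C_Z[\zeta]$ has mean zero for $\zeta=P'$. Up to a $\tau$-derivative it therefore equals $V\cdot\zeta$, with $\langle V\cdot P'\rangle=0$. Solve $\LL_0^*Z_1=V$. The Lagrange identity gives
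\[
 2\eps Z\cdot D\zeta_\tau=c\,\mathcal C_Z[\zeta]+Z_1\cdot\LL_0\zeta+\partial_\tau n[\zeta].
\]
Here $n$ is a first order operator in $\tau$ with periodic coefficients, and both $n$ and $Z_1$ are $O(\eps)$. It follows that
\[
 Z\cdot\LL\zeta-\partial_y(Z_1\cdot\LL\zeta)=X\big(\mathcal C_Z[\zeta]+\partial_yn[\zeta]\big)-\partial_y^2\,\mathsf m[\zeta],
\]
where $\mathsf m[\zeta]=Z\cdot D\zeta+c\,n[\zeta]+Z_1\cdot D(2\eps\zeta_\tau-\zeta_y)$.

Write $\mathsf m[P']=d+d_1'(\tau)$ with $d_1$ periodic. Then $d\to d_0$. Insert $\zeta=P'\psi+z$ and use $d_1'\psi=X(d_1\psi)-d_1X\psi$. We obtain the identity
\[
 Z\cdot\LL\zeta-\partial_y(Z_1\cdot\LL\zeta)=X(\psi+l_1)-\partial_y^2(d\psi+l_2),
\]
where $l_1$ and $l_2$ are linear forms in $\jj$ with periodic coefficients.

Now evaluate all coefficients at $\vartheta$, and replace $\LL\zeta$ by $w_\tau-D\partial^2w-F(w)$. Both sides become smooth functions of $(\vartheta,\jj)$. They vanish at $\jj=0$ and have the same linear part. For a solution the left side is zero, so the right side is at least quadratic in $\jj$. Substituting $\jj=\psi_y\jj_1(\vartheta)+\jj^\sharp$, we get
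\[
 X(\psi+l_1)-\partial_y^2(d\psi+l_2)=\big(\beta+\beta_1'(\vartheta)\big)\psi_y^2+\OO_1\OO_2,
\]
with a constant $\beta$ and a periodic $\beta_1$.

Put $\Psi=\psi+l_1-\beta_1(\vartheta)\psi_y^2$. We have $X(\beta_1\psi_y^2)=\beta_1'\psi_y^2+\OO_1\OO_2$ and $\Psi_y=\psi_y+\OO_2$. Hence
\[
 X\Psi-d\Psi_{yy}=\beta\Psi_y^2+\partial_y^2\OO_1+\OO_1\OO_2 .
\]
With $\gamma=\beta/d$, multiplication by $e^{\gamma\Psi}$ gives
\[
 XY-dY_{yy}=\partial_y\OO_2+\OO_1\OO_2 .
\]
In particular $XY\in\OO_2$. Finally, $(\partial_y^2-\partial_{\bar y}^2)Y$ is a first derivative of $XY$, so it can be included in $\dv E$. \qed
\end{pf}

\subsection{A local estimate}

Let $Q_R$ be the box $|y-y_0|\le R$, $t_0-R\le t\le t_0$.

\begin{lem}\label{lLocal}
For every $\eta>0$ there is $R=R(\eta)\geq1$ with the following property. Suppose that $\eps\le1/R$ and that a solution satisfies $m_2\le\bar m\le1/R$ and $m_1^2\le\bar m/R$ on $Q_R$. Then, at $(t_0,y_0)$,
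\[
 m_3\le\eta\bar m,\qquad m_2\le R\,|\psi_{yy}|+\eta\bar m .
\]
\end{lem}

\begin{pf}
Consider first the limiting equation
\begin{equation}\label{eLim}
 \zeta_\tau=D\zeta_{yy}+F'(\Gamma)\zeta,\qquad \tau\le\tau_0 .
\end{equation}
By (H1), the symbol $U(k)$ of its propagator over a time $s$ satisfies $|U|\le Ce^{-k^2s/C}$. This follows from the simple critical multiplier for small $k$, from compactness for intermediate $k$, and from the energy estimate for large $k$. Duhamel's formula gives $|\partial_kU|\le C|k|s\,e^{-k^2s/C}$. The inequality $\|f\|_{L^1}^2\le C\|\hat f\|_{L^2}\|\hat f'\|_{L^2}$ now shows that the $y$-derivative of the propagator has norm $O(s^{-1/2})$ on $L^\infty$. Thus a bounded solution of \eqref{eLim} does not depend on $y$. Since the cycle is hyperbolic, every $y$-independent solution of at most polynomial growth is a multiple of $\Gamma'$.

Suppose the lemma fails for some $\eta$ along a sequence $R\to\infty$. Translate so that $y_0=0$ and $\psi=0$ at the center, with $\tau$ there confined to one period. Add a multiple of $P'$ to $\zeta_1$ so that $\psi_1$ also vanishes there. Let $p$ be the value of $\psi_y$ at the center, and put
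\[
 \zeta=(w-P-p\zeta_1)/\bar m .
\]
On a fixed box $Q_{R'}$, the square of $w-P$ and of each of its derivatives is $o(\bar m)$, by interior regularity. Hence $\LL\zeta\to0$ with all derivatives.

We have $|\nabla\psi_y|\le C\bar m$. Therefore $\jj-p\,\jj_1(\tau)$ is at most $C(1+R')\bar m+o(\bar m)$ on $Q_{R'}$. Integrating $\nabla(\psi-p\psi_1)$ gives
\[
 |\zeta|\le C(1+R')^2+o(1).
\]
Also $|\zeta_{yy}|=|w_{yy}|/\bar m\le C$. A subsequence thus converges, with all derivatives, to a solution of \eqref{eLim} of at most quadratic growth and with $\zeta_{yy}$ bounded.

By the first paragraph, $\zeta_{yy}=a_2\Gamma'$. Applying it again to $\zeta_y-a_2y\Gamma'$, we find
\[
 \zeta=(\tfrac12a_2y^2+a_1y)\Gamma'+\zeta^{(0)}(\tau).
\]
If $a_2=0$, then $\zeta^{(0)}$ is a multiple of $\Gamma'$.

The linear part of $\jj^\sharp$ annihilates $\zeta_1$. So $\jj^\sharp/\bar m$ converges, with derivatives, to the linearized list $\jj^\sharp$ of $\zeta$. At $\eps=0$ we have $\zeta_1=y\Gamma'$ up to a multiple of $\Gamma'$, and this list consists of all entries except $\psi_y$. It does not depend on $y$, which gives $m_3/\bar m\to0$.

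It must therefore be the second inequality that fails. Then $|\psi_{yy}|/\bar m\le1/R\to0$ at the center, so $a_2=0$. In that case the limiting list vanishes and $m_2/\bar m\to0$, a contradiction. \qed
\end{pf}

\subsection{Estimates on the half-line}

For $\sigma\le1$, put
\[
 \mu(\tau)=\sigma(1+\sigma^2\tau)^{-1/2},\qquad \nu(\tau)=\mu(\tau)(1+\tau)^{-1/4}.
\]

\begin{prop}\label{pBoot}
For every $M$ there are $\tau_1,B_1,B_2$ such that the following holds for small $\sigma$ and $\eps$. Let $w$ be a response that equals a translate of $P$ for all sufficiently negative $t$. Suppose that $m_1\le\sigma$ and $|\psi|\le M$ for $0\le\tau\le\tau_1$. Then, for all $\tau\ge0$ and all $y$,
\begin{equation}\label{eBoot}
 |\psi|<M+1,\qquad m_1<B_1\mu,\qquad m_2<B_2\nu .
\end{equation}
\end{prop}

\begin{pf}
Constants $C$ depend only on the system and on $M$. We shall choose, in this order, a large $\ell$, a small $\eta$, then $\tau_1$, $B_2$, $B_1$, and finally $\sigma$ and $\eps$.

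\emph{Step 1: a first failure.} On any set $t\le t_1$, Lemma~\ref{lComp} shows that $w$ differs from its initial translate of $P$ by $O(e^{(N-\phi)\tau})$. So if \eqref{eBoot} fails, there is a first time $t_1$ at which equality occurs at some point. We work in $t\le t_1$, where the non-strict inequalities hold. For large $B_1$ and $B_2$, equality cannot occur in $\tau\le\tau_1$.

Let $R=\max(R(\eta),R(1/8))$, and take $\tau_1\ge\ell+8R$. Since
\begin{equation}\label{eRatio}
 \mu^2/\nu=\mu\,(1+\tau)^{1/4}\le\sigma^{1/2},
\end{equation}
Lemma~\ref{lLocal} applies for $\tau\ge8R$ with $\bar m=2B_2\nu$. We use it once with $\eta$ and once with $1/8$:
\begin{equation}\label{eUseLocal}
 m_3\le2\eta B_2\nu,\qquad m_2\le C|\psi_{yy}|+\tfrac14B_2\nu .
\end{equation}
The constant $C$ here does not depend on $\eta$.

\emph{Step 2: a representation.} Let $G$ be the causal fundamental solution of $\mathcal H$. It is a heat kernel in $(t,\bar y)$, and $\int G\,dy=1$ for $\tau>0$, as in Sec.~\ref{sLayer}. With the same cutoff $\chi$ as there,
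\begin{equation}\label{eRep}
 \chi Y=G*(h+f),\qquad f=\dv(\chi E)+\chi E_0 .
\end{equation}
The function $h$ is supported in $1\le\tau\le2$ and satisfies
\[
 h=\chi'Y+O(\eps^2+\sigma),\qquad |h_y|+|h_{yy}|\le C\sigma .
\]
Also $|f|+|f_y|\le Cm_2$ and $|f_{yy}|\le Cm_3$.

Split $G=G^0+G^1$ by a smooth cutoff in $t/\ell$, with $G^0$ supported in $t\le2\ell$ and $G^1$ in $t\ge\ell$. For $j\le3$,
\begin{align*}
 \int|G^0|\,dy&\le C_\ell\,e^{-|\tau|},\\
 \int|\nabla^jG^1|\,dy&\le C\kappa_j(\tau),\qquad
 \kappa_j=(\ell+\tau)^{-j/2}1_{\tau>0}+\ell^{-j/2}e^{-|\tau|}.
\end{align*}
Indeed, $|\nabla^jG^1|\le Ct^{-(j+1)/2}e^{-\bar y^2/(Ct)}$ and $t=(1+\eps c)\tau+\eps\bar y$. Where $\eps|\bar y|\le t/2$, the times $t$ and $\tau$ are comparable. Elsewhere $\bar y^2/t\ge|\bar y|/(2\eps)$ and $|\tau|\le C\eps|\bar y|$, which gives the exponential terms. For $G^0$ with $|\tau|\le C\ell$ we use $\int G\,dy\le1$.

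Let $\star$ denote convolution in $\tau$ over sources $\tau'\ge0$. For $\tau\ge\ell$,
\begin{equation}\label{eConv}
\begin{aligned}
 \kappa_3\star\nu&\le C\ell^{-1/2}\nu, &\qquad \kappa_2\star(\mu\nu)&\le C\sigma^{1/2}\nu,\\
 \kappa_2\star\nu&\le C\mu, & \kappa_1\star(\mu\nu)&\le C\sigma^{1/2}\mu,\\
 \kappa_1\star\nu&\le C\sigma^{1/2}, & \kappa_0\star(\mu\nu)&\le C\sigma^{1/2}.
\end{aligned}
\end{equation}
These follow by splitting the integrals at $\tau/2$ and using \eqref{eRatio} together with
\[
 \int_0^\tau\nu\le C\tau\nu(\tau),\qquad \int_0^\tau\mu\nu\le C\min(\sigma^2\tau^{3/4},\sigma^{1/2}).
\]

\emph{Step 3: strict improvement.} Let $\tau\ge\tau_1$, with $\tau_1$ large. One $y$-derivative of $G^1*h$ can be placed on either factor. This gives
\[
 |\partial_y(G*h)|\le C\min(\sigma,\tau^{-1/2})\le C\mu,\qquad |\partial_y^2(G*h)|\le C\nu .
\]
The contribution of $G^0$ to these bounds is $O(C_\ell\sigma e^{-\tau})$.

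In $G^0*f$ we place all derivatives on $f$. For the second derivative we use \eqref{eUseLocal}. The sources with $\tau'\le8R$ contribute at most $C_\ell\sigma e^{8R-\tau}\le\nu$. In $G^1*f$ we place all derivatives, including the divergence, on $G^1$. By \eqref{eConv},
\begin{align*}
 |Y_{yy}|&\le C\nu+C\big(\ell^{-1/2}+C_\ell\eta+B_1\sigma^{1/2}\big)B_2\nu,\\
 |Y_y|&\le\big(C_\ell+CB_1\sigma^{1/2}\big)B_2\mu,\\
 |Y-G*(\chi'Y)|&\le C\eps^2+C_\ell B_1B_2\sigma^{1/2}.
\end{align*}

We have $|\psi_{yy}|\le C(|Y_{yy}|+m_1^2+m_3)$. With our order of choices, the first bound and \eqref{eUseLocal} give $m_2\le B_2\nu/2$.

We have $m_1\le C(|Y_y|+m_2)$. The second bound gives $m_1\le B_1\mu/2$ once $B_1$ is large compared with $C_\ell B_2$.

Finally, $G*(\chi'Y)$ is an average of the values of $Y$ in $1\le\tau\le2$, and $Y$ is an increasing function of $\Psi$. The third bound gives $|\psi|\le M+1/2$. So equality in \eqref{eBoot} is impossible. \qed
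\end{pf}

\subsection{Proof of Theorem~\ref{tDown}}

Suppose first that $g=P(0)$ for all sufficiently negative $y$. Then $w=P$ at early times. Let $\Phi_\tau$ be the flow of $w'=F(w)$. The function $\Phi_\tau(g(y_0))$ solves \eqref{eMain} up to $O(\eps^2)$, and $|g_y|\le\sigma_0$. Lemma~\ref{lComp} gives
\[
 |w(\tau,y)-\Phi_\tau(g(y))|\le Ce^{N\tau}\sigma_0 .
\]
By interior regularity, the corresponding bound holds for derivatives at $y=y_0$ and $\tau\ge1$ when $w$ is compared with $\Phi_\tau(g(y_0))$.

Moreover, $\Phi_\tau(g)-\Gamma(\tau+\Theta(g))$ decays exponentially with its $\tau$-derivatives, uniformly on $\mathcal K$. Take $\tau_1$ and $\sigma$ from Proposition~\ref{pBoot} for the bound $M+1$. Choose $\tau_0$ large, and then $\sigma_0$ small. The hypotheses of the proposition then hold on $[\tau_0,\tau_0+\tau_1]$, after a shift of the origin of $\tau$ and of $P$. Hence $w$ stays in $\mathcal B$, the phase is bounded, and $m_1=O(\tau^{-1/2})$. Since $|w_t|=\phi|w_y|\le C\phi m_1$, this proves \eqref{eSurv} with the stated rate.

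For a general signal, keep $g$ for $y\ge-n$. For $y<-n$, join $g(-n)$ slowly to $P(0)$, first along its orbit and then inside a neighborhood of $\Gamma$. This enlarges $\mathcal K$ and $M$ by amounts that do not depend on $n$. The responses converge locally as $n\to\infty$, by Lemma~\ref{lComp}. Thus \eqref{eBoot} and \eqref{eRep} pass to the limit.

Now let $g$ be stationary and ergodic. Fix the lift of the phase by a rule that is invariant under shifts, for example by placing its supremum at $\tau_0$ in $[0,T)$. The sources in \eqref{eRep} are then stationary and ergodic in $y$. As $\tau\to\infty$, the terms $G^0*(h+f)$ and $\nabla G^1*(\chi E)$ tend to zero uniformly.

The remaining term is $G^1*(h+\chi E_0)$. Its sources with large $\tau'$ contribute little, because $\int\mu\nu<\infty$. For fixed $\tau'$, the kernel $G^1(\tau-\tau',\cdot)$ has mass tending to one, and its derivative tends to zero in $L^1$. By the mean ergodic theorem, its convolution with the source tends to the expectation of the source. So $Y$, and hence $\psi$, converges in mean square to a nonrandom constant. \qed

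\section{\label{sTwo}The two sides of the threshold}

We now prove Theorem~\ref{tMain}. The vector $\Pi e_1$ is a nonzero complex eigenvector of $J$. So $A\mapsto2\RE(A\,\Pi e_1)$ is an isomorphism from $\mathbb C$ to $\mathbb R^2$.

The phase $\Theta$ has degree $\pm1$ on small circles around $\ws$. Indeed, the flow carries such a circle to loops that still wind once around $\ws$ and approach $\Gamma(\tau+\Theta)$.

Suppose that $A$ in Proposition~\ref{pLayer} is bounded away from zero and has a bounded continuous argument, uniformly over the signals considered. Choose $\varrho$ so small that the term $O(\varrho^2)$ in \eqref{eExit} is negligible. Sufficiently far in the limit, $w(\tau_\varrho,\cdot)$ lies in a fixed compact annulus in $\mathcal B$. Its phase has a bounded lift, and its derivative is as small as we wish. Theorem~\ref{tDown} therefore applies with the inlet moved to $\tau_\varrho$.

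For a pulse, the loops $w(\tau,\cdot)$ with $\tau\ge\tau_\varrho$ form a homotopy in $\mathcal B$, by Lemma~\ref{lComp} and Theorem~\ref{tDown}. Hence the pattern slips exactly when $A$ has a nonzero winding number around zero.

\subsection{Below the threshold}

Let $\theta<\theta_*$, and let $p$ attain the minimum in \eqref{eLaw}. For every signal and every $y$,
\[
 \RE[(1+ip)A(y)]\ge1-\theta/\theta_*>0 .
\]
Thus $A$ is confined to a half-plane away from zero and cannot wind. If $\xi$ is stationary and ergodic, so is $w(\tau_\varrho,\cdot)$, by the uniqueness of the response. This proves (a).

\subsection{Above the threshold}

If $K$ is real, then $\theta_*=1$, and for $\theta\geq1$ the signal $\xi=-1/\theta$ removes the pattern. Together with (a), this gives $\theta_c\to1$. Assume now that $K$ is not real and that $\theta>\theta_*$.

The set
\[
 \mathcal Z=\Big\{\int K\xi\,ds:\ \xi\ \text{real and measurable},\ |\xi|\le1\Big\}\subset\mathbb C
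\]
is compact, convex and symmetric, and it has $0$ in its interior. Its support function is $\mathsf a\mapsto\int|\RE(\mathsf aK)|\,ds$. By separation and \eqref{eLaw}, it contains $-1/\theta_*$. So $-1/\theta$ is an interior point.

The values given by compactly supported step functions with $\sup|\xi|<1$ form a dense convex subset of $\mathcal Z$. They therefore cover its interior. Hence there is such a function $\xi_0$, supported in an interval $I$, for which $A_0=1+\theta K*\xi_0$ vanishes at the origin.

The function $A_0$ is entire and tends to one along the real axis. It has finitely many real zeros $s_j$, of orders $n_j$. Consider the functions $s\mapsto K^{(l)}(s_j-s)$ with $0\le l<n_j$, and their complex conjugates. Each is a polynomial of degree $l$ times the exponential of a quadratic. The quadratics belonging to different $j$, or to conjugate functions, differ by more than a constant, because $\IM\varkappa\ne0$ or $q\omega_0\ne0$. So these functions are linearly independent on $I$.

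Consequently, for small real $r$ we can add a real continuous function of size $O(r)$ to $\xi_0$ on $I$ so that $A_0$ has a zero of order $n_j$ at each $s_j+ir$. The bound $|\xi_0|\le1$ is preserved. By Rouch\'e's theorem, no real zero remains when $r\ne0$. The winding numbers for $r>0$ and $r<0$ differ by $\sum n_j\ge1$, so one of them is nonzero.

Fix that choice, and use the pulse $\xi(y)=\xi_0(y/(2\sqrt{\tau_\varrho}))$. Then $A(y)=A_0(y/(2\sqrt{\tau_\varrho}))$ is bounded away from zero and winds around it. The pattern slips. This proves (b), and with it $\theta_c\to\theta_*(q)$. \qed

\section{\label{sLin}Linear stability analysis}

For two species, a perturbation of the FDS with real frequency $\omega$ has four spatial Floquet exponents. Their real parts are $\rho_1\le\dots\le\rho_4$, and the stability criterion of~\cite{KS07} is the sign of $\rho_2(\omega)$. The next statement shows that (H1) is necessary for stabilization, up to marginal cases. It is a spatial counterpart of Maginu's analysis of long travelling waves~\cite{Mag81}.

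\begin{thm}\label{tLin}
For every real $k$, $\phi\,\rho_2(k\phi)\to\Lambda(k)$ as $\phi\to\infty$. If $\Lambda(k)>0$ for some $k$, the FDS is linearly unstable at all large flow rates. If (H1) holds, then at all large flow rates $\rho_2(\omega)<0$ for every $\omega\ne0$.
\end{thm}

\begin{pf}
A mode $e^{iky}\zeta(\tau)$ has frequency $|\omega|=|k|\phi$ and satisfies
\[
 (I+2i\eps kD)\zeta'-\eps^2D\zeta''=(F'(P)-k^2D)\zeta .
\]
The subspace $\zeta'=S(\tau)\zeta$ is invariant if
\[
 S-\eps^2DS'=F'(P)-k^2D-2i\eps kDS+\eps^2DS^2 .
\]
The inverse of $I-\eps^2D\partial_\tau$ has norm one on continuous periodic functions. For bounded complex $k$, the contraction principle gives a periodic solution $S=F'(P)-k^2D+O(\eps)$, analytic in $k$. The remainder $V=\zeta'-S\zeta$ obeys $\eps^2DV'=(I+O(\eps))V$. So two exponents are large and positive, and the other two converge to those of $F'(\Gamma)-k^2D$. This proves the first two claims.

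Assume (H1). Near $k=0$ the critical exponent is analytic and converges with its derivatives. Its real part is even in $k$ and vanishes at $k=0$, so it is negative for small $k\neq0$. For intermediate $k$, negativity follows from uniform convergence.

For large $|k|$, the symbols $is+D_i(k-\eps s)^2$ exceed $\sup\|F'(P)\|$ in modulus, for all real $s$ and all small $\eps$. Expansion in a Fourier series then excludes purely imaginary exponents. By continuity, $\rho_2$ stays negative. \qed
\end{pf}

As an example, take the Lengyel--Epstein model with $a=15$, which satisfies \eqref{eSuper}. The Hopf point is $b_{\rm H}=22/3$, and the steady state has a growing Turing mode for $b<2\delta/3$. Let $\delta>11$. As $b$ increases to $b_{\rm H}$, the stable cycle shrinks to $\ws$. Hence $\Lambda(k)$ tends to the largest real part of an eigenvalue of $J-k^2D$, which is positive at the Turing wave number. For every $b$ slightly below $b_{\rm H}$, the FDS is therefore linearly unstable at all large flow rates. Thus the second scenario of~\cite{KS07}, in which a faster flow removes the Turing amplification, does not extend up to the Hopf point.

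\section{\label{sSum}Summary and results}

We found the noise threshold of an FDS in a fast flow with a small inlet displacement. The boundary layer filters the noise through the complex Gaussian $K$. The pattern is safe as long as the filtered amplitude cannot reach zero. Once it can, a finite pulse can make it wind around zero, and the resulting slip is carried to any distance. The threshold is given by \eqref{eLaw}. It rises according to \eqref{eTail} and saturates at $\theta_*(0)\le1$. In this regime it replaces the empirical power law of~\cite{KS05,KS07}.

Below the threshold we proved full nonlinear stability, uniformly in time and distance, and the downstream decay of the variance that was seen numerically in~\cite{KS07}. Whether a fast flow stabilizes the pattern at all is decided by the Floquet exponents of the uniform oscillation.

The results have the following limits.
\begin{enumerate}
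\item They are asymptotic in the flow rate and do not cover differential flow.
\item The threshold law does not cover a Turing mode that grows faster than the Hopf mode. Theorems~\ref{tDown} and~\ref{tLin} do not need (H2).
\item The hypotheses hold on an open set of Lengyel--Epstein parameters. We have not checked (H1) at the particular values simulated in~\cite{KS07}. That would require computing the Floquet exponents of a $2\times2$ periodic system.
\item The threshold refers to the worst signal of a given amplitude. A typical realization of a rapidly varying noise may exceed it for a long time without a slip. The rate of slips above the threshold is not determined here.
\end{enumerate}

\end{document}
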